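\documentclass[11pt]{article}
\usepackage{amssymb, latexsym, amsmath, amsthm}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\prfe}{\hspace*{\fill} $\Box$

\smallskip \noindent}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\sloppy

\title{Mass-radius spirals for the Wilson model and for general
steady state families of the Vlasov-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the mass-radius curve of one-parameter families of isotropic steady
states of the gravitational Vlasov-Poisson system. Ramming and Rein showed
that this curve is a spiral for the King and Woolley-Dickens models. We prove
that every Wilson model has finite radius and that the Wilson family forms a
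spiral as well. For lowered isothermal models with arbitrary truncation
parameter $k\geq 0$, a spiral occurs precisely if $k<7/2$ and $k$ avoids a
countably infinite subset of $]2,7/2[$. These results rest on a spiral theorem
whose only assumption at high pressure is that the equation of state is
regularly varying with adiabatic exponent below $6/5$.
\end{abstract}

\section{Introduction}

Equilibria of galaxies and globular clusters are modeled by the stationary
Vlasov-Poisson system
\[
v\cdot\nabla_x f-\nabla U\cdot\nabla_v f=0,\qquad
\Delta U=4\pi\rho,\qquad \rho(x)=\int f(x,v)\,dv
\]
for a phase space density $f\geq 0$ on $\R^3\times\R^3$ and its potential $U$.
We look at spherically symmetric solutions of the form
\be \label{ansatz}
f=\phi(E_0-E),\qquad E=\tfrac12|v|^2+U(x),
\ee
where $\phi$ vanishes on $]-\infty,0]$. Once $\phi$ is chosen, the solutions
are parameterized by the central value $\gamma>0$ of $y=E_0-U$. Each of them
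has a radius $R(\gamma)$ and a mass $M(\gamma)$, possibly infinite, and our
subject is the curve $\gamma\mapsto(R,M)(\gamma)$.

The standard examples belong to the lowered isothermal family \cite{GV,GZ}
\be \label{phik}
\phi_k(\eta)=\sum_{j=0}^\infty\frac{\eta^{k+j}}{\Gamma(k+j+1)},
\qquad \eta>0,\ k\geq 0.
\ee
It contains the Woolley-Dickens model $\phi_0=e^\eta$, the King model
$\phi_1=e^\eta-1$, and the Wilson model $\phi_2=e^\eta-1-\eta$.
{\sc Ramming} and {\sc Rein} \cite{RR17} prove that for $\phi_0$, $\phi_1$,
and some related functions the curve winds into a point as $\gamma\to\infty$.
More precisely, it follows a logarithmic spiral up to a small relative error.
They leave the Wilson model open, because its radius was known to be finite
only for small $\gamma$. They also observe numerically that each of the three
curves lies below that of an associated polytrope.

We settle both points, and we determine the scope of the spiral phenomenon
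within the whole family \eqref{phik}. One might expect a spiral for every
$k<7/2$, the range in which polytropes have finite radius. This turns out to be
true for $k\leq 2$ and for all but countably many $k$, but false for infinitely
many $k$. We also prove a spiral theorem for general $\phi$ which needs no rate
of convergence in the high pressure limit.

We briefly relate this to earlier work. The analysis in \cite{RR17} builds on
that of {\sc Makino} \cite{Mak} for relativistic stars. {\sc Heinzle} and
{\sc Uggla} \cite{HU} treat Newtonian fluids whose polytropic index converges
at power rates to $n_0\in\,]0,3]$ at low and to a finite $n_1$ at high
pressure, and they obtain a spiral if and only if $n_1>5$. Its orientation is
determined by {\sc Lin} and {\sc Zeng} \cite{LZ}. For elliptic equations with a
general supercritical $C^2$ nonlinearity, {\sc Miyamoto} \cite{Miy} and
{\sc Miyamoto} and {\sc Naito} \cite{MN} construct a singular solution, prove
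that the regular ones converge to it, and show that the quantity corresponding
to $R$ oscillates infinitely often.

The known criteria for a finite radius \cite{HRU,RR13,RR00} require a
polytropic index at most $3$ near the vacuum, or at most $5$ throughout the
steady state. For the Wilson model the index increases from $7/2$ to $\infty$,
so neither applies for large $\gamma$. There is little room for error here: the
computations of {\sc Gomez-Leyton} and {\sc Velazquez} \cite{GV}, see also
\cite{GZ}, indicate that infinite radii appear once $k$ exceeds about $2.1$.
Our proof uses two explicit barriers and can be verified by hand.

The results are stated in Section~\ref{sec:main}. Sections~\ref{sec:rm}
and~\ref{sec:prop} contain the proof of the spiral theorem. The Wilson model is
treated in Section~\ref{sec:wilson} and the range $k>2$ in
Section~\ref{sec:exc}. Appendix~\ref{app:poly} verifies a polynomial
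inequality, and Appendix~\ref{app:comp} gives the comparison with polytropes.

\section{The main results} \label{sec:main}

Throughout, $\phi$ is measurable, locally bounded, and positive exactly on
$]0,\infty[$. Under the ansatz \eqref{ansatz} density and pressure are
$\rho=g(y)$ and $p=h(y)$, where for $y>0$,
\[
g(y)=2^{5/2}\pi\int_0^y\phi(\eta)(y-\eta)^{1/2}d\eta,\qquad
h(y)=\int_0^y g(\eta)\,d\eta,
\]
and $g=h=0$ for $y\leq0$. We have $g\in C^1(\R)$ and $g'>0$ on $]0,\infty[$,
and the system reduces to
\be \label{yeq}
y'(r)=-\frac{m(r)}{r^2},\qquad m(r)=4\pi\int_0^r s^2g(y(s))\,ds,
\ee
cf.\ \cite{RR13,RR17}. Let $y(\cdot,\gamma)$ be the solution with
$y(0)=\gamma$. It is strictly decreasing, $R(\gamma)\in\,]0,\infty]$ is its
zero, and $M(\gamma)=m(R(\gamma))$. We write
\[
p_c=h(\gamma),\qquad \epsilon=1/p_c,\qquad T=\ln p_c ,
\]
and define $\alpha(p)=p/\rho$, that is, $\alpha(h(y))=h(y)/g(y)$. Our
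hypothesis is that $\alpha$ is regularly varying with some index $q\in[0,1[$:
\be \label{H}
\lim_{p\to\infty}\frac{\alpha(cp)}{\alpha(p)}=c^q\quad\mbox{for all}\ c>0 .
\ee
The corresponding adiabatic exponent is $1/(1-q)$. For $q<1/6$ we put
\[
\mu=\frac{1-6q}{4},\qquad \nu=\frac{\sqrt{7-36q+28q^2}}{4}.
\]

\begin{definition} \label{def:spiral}
The mass-radius curve {\em spirals into} $(R_c,M_c)\in\,]0,\infty[^2$ if for
large $\gamma$,
\[
(R,M)(\gamma)=(R_c,M_c)+d(\gamma)\,
\bigl(\cos\vartheta(\gamma),\sin\vartheta(\gamma)\bigr)
\]
with $C^1$ functions $d>0$ and $\vartheta$ such that $\vartheta'>0$,
$\vartheta\to\infty$ and $d\to0$ as $\gamma\to\infty$, and
$d(\gamma_2)<d(\gamma_1)$ whenever
$\vartheta(\gamma_2)=\vartheta(\gamma_1)+2\pi$.
\end{definition}

\begin{theorem} \label{thm:spiral}
Assume \eqref{H}.
\begin{itemize}
\item[(a)] Let $q<1/6$. As $\gamma\to\infty$, $y(\cdot,\gamma)$ converges in
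$C^1_{\mathrm{loc}}(]0,\infty[)$ to a solution $y_*$ of \eqref{yeq} with
$y_*(0+)=\infty$. Let $R_c\in\,]0,\infty]$ and $M_c$ be its radius and mass. If
$R_c=\infty$, then $R(\gamma)\to\infty$. If $R_c<\infty$, then the mass-radius
curve spirals into $(R_c,M_c)$, and
\[
d=\epsilon^{\mu+o(1)},\qquad \vartheta=(\nu+o(1))\,T .
\]
\item[(b)] Let $q<1/6$, $R_c<\infty$, and
$\alpha(p)=\alpha_\infty p^q(1+\psi(p))$, where $\psi(p)\to0$ as $p\to\infty$
and $\int_1^\infty|\psi(p)|\,dp/p<\infty$. Then there is a matrix $\Theta$ with
$\det\Theta>0$ such that
\be \label{logspiral}
\begin{pmatrix}R\\M\end{pmatrix}(\gamma)=\begin{pmatrix}R_c\\M_c\end{pmatrix}
+\epsilon^{\mu}\,\Theta\begin{pmatrix}\cos\nu T\\ \sin\nu T\end{pmatrix}
+o(\epsilon^\mu).
\ee
If $\psi(p)=O(p^{-\delta})$ for some $\delta>\mu$, the error is
$O(\epsilon^{2\mu})$.
\item[(c)] Let $q>1/6$. Then $R(\gamma)<\infty$ for large $\gamma$ and
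$M(\gamma)/R(\gamma)\to\infty$. In particular, there is no spiral.
\end{itemize}
\end{theorem}

For $\phi=\phi_k$, termwise integration gives
\be \label{gk}
g=(2\pi)^{3/2}\phi_\kappa,\qquad h=(2\pi)^{3/2}\phi_{\kappa+1},\qquad
\kappa:=k+3/2 .
\ee
Since $\phi_\kappa-\phi_{\kappa+1}=y^\kappa/\Gamma(\kappa+1)$ and
$\phi_\kappa(y)\sim e^y$, we have $\alpha(p)=1+O(p^{-\delta})$ for all
$\delta<1$. So Theorem~\ref{thm:spiral} applies with $q=0$, and everything
depends on whether $R_c$ is finite.

\begin{theorem} \label{thm:family}
Let $\phi=\phi_k$.
\begin{itemize}
\item[(a)] If $0\leq k\leq2$, in particular for the Wilson model, then
$R(\gamma)<\infty$ for every $\gamma>0$, and $R_c<\infty$.
\item[(b)] The set $\mathcal N=\{k\in[0,7/2[\ \mid R_c=\infty\}\subset\,]2,7/2[$
is countably infinite. It has finitely many accumulation points, and $7/2$ is
one of them.
\item[(c)] If $k\geq7/2$, then $R(\gamma)=\infty$ for every $\gamma>0$.
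\end{itemize}
Hence the mass-radius curve is a spiral if and only if
$k\in[0,7/2[\,\setminus\,\mathcal N$. In this case \eqref{logspiral} holds with
$\mu=1/4$, $\nu=\sqrt7/4$, and error $O(\epsilon^{1/2})$.
\end{theorem}

We add a few comments. For the King and Woolley-Dickens models the relative
error in \cite[Thm.~2.1]{RR17} is thus improved to $O(\epsilon^{1/4})$, and the
polar angle is shown to be strictly monotone. Condition \eqref{H} holds
whenever $hg'/g^2\to1-q$. Examples are $\phi=\eta^k(\ln\eta)^j$ for large
$\eta$, with $q=1/(k+5/2)$, and $\phi=\exp(\eta^a)$ with $a>0$ or
$\phi=\exp(e^\eta)$, with $q=0$. Criteria for $R_c<\infty$ with general $\phi$
are given in Proposition~\ref{prop:finite}. We do not treat the borderline
$q=1/6$, and we do not locate the elements of $\mathcal N$ or the smallest $k$
for which some $R(\gamma)$ is infinite.

\section{Mass and radius as functions of the potential} \label{sec:rm}

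As in \cite{Mak,RR17} we use $y$ as the independent variable, so that
\be \label{rm}
\frac{dr}{dy}=-\frac{r^2}{m},\qquad \frac{dm}{dy}=-4\pi g(y)\frac{r^4}{m},
\ee
and $(R,M)=(r,m)(0)$ if the radius is finite. For a $C^1$ curve
$T\mapsto\xi(T)\in\R^2\setminus\{0\}$, defined for large $T$, consider the
following properties as $T\to\infty$:
\begin{itemize}
\item[(P1)] $\ln|\xi|=-\mu T+o(T)$, and $\arg\xi=\nu T+o(T)$ for a continuous
branch of the argument;
\item[(P2)] $\det(\xi,\xi')>0$ and $|\xi|^2|\xi'|=o(\det(\xi,\xi'))$;
\item[(P3)] $\xi=e^{-\mu T}\Theta\,(\cos\nu T,\sin\nu T)^t+o(e^{-\mu T})$ with
$\det\Theta>0$;
\item[(P4)] the same as (P3) with error $O(e^{-2\mu T})$.
\end{itemize}
Let $\Phi$ be a smooth, orientation preserving local diffeomorphism with
$\Phi(0)=0$. Then $\Phi(\xi)=D\Phi(0)\xi+O(|\xi|^2)$ and
$\Phi(\xi)'=D\Phi(0)\xi'+O(|\xi||\xi'|)$. Hence each of the four properties
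passes from $\xi$ to $\Phi(\xi)$.

\begin{proposition} \label{prop:level}
Assume \eqref{H} with $q<1/6$. There are $y_0>0$ and a solution $y_*$ of
\eqref{yeq} on $]0,\infty[$ with $y_*(0+)=\infty$ such that the curve
\[
\xi(T)=(r,m)(y_0,\gamma)-(r_*,m_*)(y_0)
\]
satisfies {\rm(P1)} and {\rm(P2)}. Under the first or second condition on
$\psi$ in Theorem~\ref{thm:spiral}\,(b) it satisfies {\rm(P3)} or {\rm(P4)},
respectively.
\end{proposition}

\noindent{\bf Proof of Theorem~\ref{thm:spiral}\,(a) and (b).}
Since $\xi\to0$, continuous dependence on the data gives
$y(\cdot,\gamma)\to y_*$ in $C^1_{\mathrm{loc}}(]0,\infty[)$. If $y_*$ has no
zero, it follows that $R(\gamma)\to\infty$.

If $R_c<\infty$, the flow of \eqref{rm} from $y=y_0$ to $y=0$ is a smooth,
orientation preserving diffeomorphism near $(r_*,m_*)(y_0)$. Hence
$(R,M)-(R_c,M_c)$ inherits the properties of $\xi$. This proves (b), the
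asymptotics of $d$ and $\vartheta$, and $\vartheta'>0$.

The pair $(R,M)$ determines the Cauchy data of $y$ at $r=R$, and therefore
$\gamma$. So the curve is injective. Viewing $d$ as a function of $\vartheta$,
we see that $d(\vartheta+2\pi)-d(\vartheta)$ never vanishes. It has one sign,
and this sign is negative since $d\to0$.
\prfe

\section{Proof of Proposition~\ref{prop:level}} \label{sec:prop}

We use three standard consequences of \eqref{H}, cf.\ \cite[Ch.~1]{BGT}. The
limit is locally uniform in $c$; $\alpha(p)=p^{q+o(1)}$; and if $q>0$, then
$\int_1^p\alpha(s)\,ds/s\sim\alpha(p)/q$.

\subsection{An asymptotically autonomous system}

Define $\tilde\alpha$ by
$\ln\tilde\alpha(p)=\int_0^1\ln\alpha(e^sp)\,ds-q/2$. In the situation of
Theorem~\ref{thm:spiral}\,(b) take $\tilde\alpha=\alpha_\infty p^q$ instead. In
both cases
\[
\beta:=\alpha/\tilde\alpha\to1,\qquad
\tilde q:=p\,\tilde\alpha'/\tilde\alpha\to q\qquad\mbox{as}\ p\to\infty .
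\]
We introduce the variables
\[
\tau=-\ln p,\qquad W_1=\frac{m}{r\tilde\alpha},\qquad
W_2=\frac{4\pi r^2p}{\tilde\alpha^2}.
\]
For fixed $\tau$, the map $(r,m)\mapsto W$ is an orientation reversing
diffeomorphism of $]0,\infty[^2$. Since $d\tau=-dy/\alpha$, the system
\eqref{rm} becomes
\be \label{W}
\frac{dW}{d\tau}=F(\tau,W):=
\begin{pmatrix} W_2/W_1-\beta+\tilde q\,W_1\\
W_2\,(2\beta/W_1-1+2\tilde q)\end{pmatrix}.
\ee
Let $W(\tau,T)$, $\tau>-T$, be the solution which corresponds to
$y(\cdot,\gamma)$, and let $F_\infty$ be the field with $\beta=1$ and
$\tilde q=q$. For $q<1/6$ this field has the equilibrium
\[
Q=\left(\frac{2}{1-2q},\frac{2(1-4q)}{(1-2q)^2}\right),\qquad
A:=DF_\infty(Q)=\begin{pmatrix}-\frac{1-6q}{2}&\frac{1-2q}{2}\\
-(1-4q)&0\end{pmatrix}.
\]
The eigenvalues of $A$ are $-\mu\pm i\nu$, and its flow rotates clockwise. We
identify the $W$-plane with $\C$ by an orientation reversing linear map which
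turns $A$ into multiplication by $\lambda=-\mu+i\nu$. Norms and determinants
below refer to this identification, under which $(r,m)\mapsto W$ preserves
orientation.

\subsection{The central region}

Put $\alpha_c=\alpha(p_c)$ and $\ell^2=\alpha_c/(4\pi g(\gamma))$, and write
$y(r,\gamma)=\gamma+\alpha_cY_\gamma(\varrho)$ with $\varrho=r/\ell$; a related
rescaling is used in \cite{Miy}. Then
\be \label{Y}
Y_\gamma'(\varrho)=-\varrho\int_0^1\theta^2G_\gamma(Y_\gamma(\theta\varrho))\,
d\theta,\qquad G_\gamma(Y):=\frac{g(\gamma+\alpha_cY)}{g(\gamma)},
\ee
and $Y_\gamma(0)=0$. At the pressure $p=p_ce^{-s}$ we have
\be \label{param}
Y=-\int_0^s\frac{\alpha(p_ce^{-\sigma})}{\alpha_c}d\sigma
\to-\int_0^se^{-q\sigma}d\sigma,\qquad
G_\gamma(Y)=\frac{e^{-s}\alpha_c}{\alpha(p_ce^{-s})}\to e^{-(1-q)s}.
\ee
As $G_\gamma$ is monotone, it converges uniformly on $]-\infty,0]$ to
$G(Y)=(1+qY)_+^{1/q-1}$, which means $e^Y$ if $q=0$. By Arzel\`a-Ascoli,
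$Y_\gamma$ converges in $C^1_{\mathrm{loc}}([0,\infty[)$ to the unique solution
$Y_\infty$ of \eqref{Y} with $G$ in place of $G_\gamma$. This is the
Lane-Emden equation of index $1/q-1$, or the isothermal equation.

We recall the classical facts about it, cf.\ \cite[Ch.~IV]{Ch} and \cite{JL}.
If $q>1/6$, then $Y_\infty$ reaches $-1/q$ at a finite $\varrho_1$ with
negative slope. If $q<1/6$, then $1+qY_\infty$ stays positive, and
\[
V(s):=\left(\frac{\varrho|Y_\infty'|}{1+qY_\infty},\
\frac{\varrho^2G(Y_\infty)}{1+qY_\infty}\right),\quad\mbox{where}\quad
Y_\infty(\varrho)=-\int_0^se^{-q\sigma}d\sigma,
\]
solves $V'=F_\infty(V)$ and tends to $Q$ as $s\to\infty$. Since $V(0+)=0$, we
have $V(s)\neq Q$ for all $s>0$.

\smallskip
\noindent{\bf Proof of Theorem~\ref{thm:spiral}\,(c).}
Since $\gamma=\int_0^{p_c}\alpha\,dp/p$, the level $y=0$ corresponds to
$Y=-\gamma/\alpha_c\to-1/q$. Hence $R/\ell\to\varrho_1$, and
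$M/R\sim\alpha_c\varrho_1|Y_\infty'(\varrho_1)|\to\infty$.
\prfe

From now on $q<1/6$.

\begin{lemma} \label{lem:center}
For fixed $s>0$ and $T\to\infty$,
\[
W(s-T,T)\to V(s),\qquad (\partial_TW)(s-T,T)\to F_\infty(V(s)).
\]
If $\psi=O(p^{-\delta})$, the error in the first limit is $O(e^{-\delta T})$.
\end{lemma}
\noindent{\bf Proof.}
At $p=p_ce^{-s}$,
\[
W=\left(\varrho|Y_\gamma'|\frac{\alpha_c}{\tilde\alpha(p)},\
\varrho^2e^{-s}\frac{\alpha_c^2}{\tilde\alpha(p)^2}\right),
\]
and $\alpha_c/\tilde\alpha(p)\to e^{qs}$. This gives the first limit. If
$\psi=O(p^{-\delta})$, the errors in \eqref{param} are $O(e^{-\delta T})$,
locally uniformly in $s$. As $G$ is locally Lipschitz, the same holds for
$G_\gamma-G$ and, by Gronwall's lemma, for $Y_\gamma-Y_\infty$ and its
derivative.

For the second limit let
$Z_\gamma(\varrho)=(\partial_\gamma y)(\ell\varrho,\gamma)$, which solves
$\Delta Z=-G_\gamma'(Y_\gamma)Z$ with $Z(0)=1$. We have no pointwise control of
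$G_\gamma'$, so we write this equation as
\[
Z_\gamma(\varrho)=1-\int_0^\varrho\Bigl(1-\frac\sigma\varrho\Bigr)
\chi_\gamma Z_\gamma\,dN_\gamma(\sigma),\qquad
Z_\gamma'(\varrho)=-\frac1{\varrho^2}\int_0^\varrho
\sigma\chi_\gamma Z_\gamma\,dN_\gamma(\sigma),
\]
where $N_\gamma=1-G_\gamma(Y_\gamma)$ and
$\chi_\gamma(\sigma)=\sigma/|Y_\gamma'(\sigma)|$. The functions $N_\gamma$ are
continuous and nondecreasing with values in $[0,1]$. By \eqref{Y}, both
$N_\gamma$ and $\chi_\gamma$ converge locally uniformly on $[0,\infty[$.

On compact intervals Gronwall's lemma bounds $Z_\gamma$, and then
$|Z_\gamma-1|\leq CN_\gamma$ and $|Z_\gamma'|\leq C/\varrho$. So the $Z_\gamma$
are equicontinuous. The measures $dN_\gamma$ converge weakly, and the limiting
integral equation has only one solution. Therefore $Z_\gamma$ and $Z_\gamma'$
converge locally uniformly on $]0,\infty[$ to the corresponding functions for
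$G$.

At fixed $y$, that is, at fixed $\tau$, we have
$\partial_T=\alpha_c\partial_\gamma$ and
\[
\partial_T\ln r=\frac{Z_\gamma}{\varrho|Y_\gamma'|},\qquad
\partial_T\ln m=\frac{Z_\gamma'}{Y_\gamma'}
+\frac{G_\gamma(Y_\gamma)Z_\gamma}{|Y_\gamma'|^2}.
\]
Hence $\partial_TW$ converges to its value for the exact law
$\alpha=\tilde\alpha=p^q$. For that law $G_\gamma=G$ and $W(\tau,T)=V(\tau+T)$,
so this value is $V'(s)$.
\prfe

\subsection{The singular solution}

Choose a small closed ball $\mathcal B$ of radius $b$ about $Q$ and a number
$\tau_0$ such that
\be \label{ball}
|D_WF(\tau,W)-A|\leq\mu/10,\qquad |F(\tau,Q)|\leq\mu b/2\qquad
\mbox{for}\ W\in\mathcal B,\ \tau\leq\tau_0 .
\ee
In $\mathcal B$ we have
$\frac{d}{d\tau}|W-Q|\leq-0.9\mu|W-Q|+|F(\tau,Q)|$. So $\mathcal B$ is
positively invariant up to $\tau=\tau_0$. By \eqref{ball}, differences of
solutions in $\mathcal B$ decay at least at the rate $0.9\mu$. Thus the
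solutions with $W(\tau_j)=Q$ converge as $\tau_j\to-\infty$ to the unique
solution $W_*\colon\,]-\infty,\tau_0]\to\mathcal B$, and
\be \label{Wstar}
|W_*(\tau)-Q|\leq\int_{-\infty}^\tau e^{-0.9\mu(\tau-\sigma)}
|F(\sigma,Q)|\,d\sigma\to0\quad\mbox{as}\ \tau\to-\infty .
\ee
The corresponding solution of \eqref{rm} satisfies $r_*=p^{q-1/2+o(1)}\to0$ and
$m_*=p^{2q-1/2+o(1)}\to0$ as $p\to\infty$. It therefore defines a solution
$y_*$ of \eqref{yeq} with $y_*(0+)=\infty$, which extends to all $r>0$. We put
$y_0=h^{-1}(e^{-\tau_0})$ and
\[
w(\tau,T)=W(\tau,T)-W_*(\tau),\qquad A_*(\tau)=D_WF(\tau,W_*(\tau)).
\]
By the invariance noted in Section~\ref{sec:rm}, it suffices to verify
(P1)--(P4) for the curve $T\mapsto w(\tau_0,T)$.

\subsection{Completion of the proof}

{\em Step 1: Property\/ {\rm(P2)}.}
Let $w_T=\partial_TW$, $D=\det(w,w_T)$, $d_L=|V(L)-Q|$, and $\sigma=\tau+T-L$.
We choose first $L$ and then $T$ large; the constants in this step do not
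depend on $L$ or $T$. By Lemma~\ref{lem:center}, at $\sigma=0$ we have
$W\in\mathcal B$, $w\to V(L)-Q$, and $w_T\to\lambda(V(L)-Q)+O(d_L^2)$. Hence
$D\geq\nu d_L^2/2$ at $\sigma=0$. By \eqref{ball},
\be \label{decay}
|w|+|w_T|\leq Cd_Le^{-0.9\mu\sigma},\qquad L-T\leq\tau\leq\tau_0 .
\ee
The equations $\partial_\tau w=A_*w+O(|w|^2)$ and
$\partial_\tau w_T=A_*w_T+O(|w||w_T|)$ yield
\[
\partial_\tau D=(\mathrm{tr}A_*)D+O(|w|^2|w_T|).
\]
The integrating factor $I=\exp(-\int_{L-T}^\tau\mathrm{tr}A_*)$ is at most
$e^{2.2\mu\sigma}$, so $|\partial_\tau(ID)|\leq Cd_L^3e^{-\mu\sigma/2}$. We fix
$L$ so large that this implies $ID\geq\nu d_L^2/4$. Then
$D\geq\frac\nu4d_L^2e^{-2.2\mu\sigma}$ and
$|w|^2|w_T|/D\leq Cd_Le^{-\mu\sigma/2}$. At $\tau=\tau_0$ this is (P2).

\smallskip\noindent
{\em Step 2: Property\/ {\rm(P1)}.}
By Step~1, $w\neq0$, and $\partial_\tau\log w=\lambda+O(|A_*-A|+|w|)$. The
value $\log w(L-T,T)$ converges as $T\to\infty$. With \eqref{decay} we get
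\be \label{log}
\log w(\tau,T)=\lambda(\tau+T)+O\Bigl(1+\int_{L-T}^\tau|A_*-A|\Bigr).
\ee
Since $A_*(\tau)\to A$ as $\tau\to-\infty$, (P1) follows.

\smallskip\noindent
{\em Step 3: Properties\/ {\rm(P3)} and\/ {\rm(P4)}.}
Now $\tilde q=q$ and $\beta-1=\psi(e^{-\tau})$. By \eqref{Wstar},
$|\beta-1|+|W_*-Q|$ is integrable at $-\infty$, and hence so is $|A_*-A|$. With
$s=\tau+T$, \eqref{log} gives $|w|\leq Ce^{-\mu s}$.

The same argument applies to $V-Q$. It shows that
$c_\infty(s):=e^{-As}(V(s)-Q)$ is bounded above and away from zero for
$s\geq L$. Moreover,
\[
c_\infty'=e^{-As}\mathcal R_\infty(V-Q)=O(e^{-\mu s}),\qquad
\mathcal R_\infty(w):=F_\infty(Q+w)-Aw .
\]
Thus $c_\infty(s)=c+O(e^{-\mu s})$ for some $c\neq0$.

Conjugation by $e^{A\tau}$ preserves the operator norm. Hence the problem
\[
K'=e^{-A\tau}(A_*-A)e^{A\tau}K,\qquad K(-\infty)=\mathrm{id},
\]
has a solution, $K^{\pm1}$ are bounded, and
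$|K-\mathrm{id}|\leq C\int_{-\infty}^\tau|A_*-A|$. The matrix $e^{A\tau}K$ is a
fundamental matrix for $A_*$ with positive determinant. Put
$\hat K=e^{-AT}Ke^{AT}$, and define the bounded function $c_T$ by
$w=e^{As}\hat Kc_T(s)$. Then
\[
c_T'=\hat K^{-1}e^{-As}\mathcal R(\tau,w),\qquad
\mathcal R(\tau,w):=F(\tau,W_*+w)-F(\tau,W_*)-A_*w .
\]
Let $j(\tau)=|\beta-1|+|W_*-Q|+|K-\mathrm{id}|$. Comparing second derivatives,
we find $\mathcal R(\tau,w)-\mathcal R_\infty(w)=O(j|w|^2)$. Also,
$\mathcal R_\infty$ has Lipschitz constant $O(e^{-\mu s})$ on the ball of
radius $Ce^{-\mu s}$. Therefore
\[
|(c_T-c_\infty)'|\leq Ce^{-\mu s}\bigl(|c_T-c_\infty|+j(s-T)\bigr),
\]
and by Gronwall's lemma,
\[
|c_T-c_\infty|(T+\tau_0)\leq C|c_T-c_\infty|(L)
+C\int_L^{T+\tau_0}e^{-\mu s}j(s-T)\,ds .
\]
The right hand side tends to zero by Lemma~\ref{lem:center} and dominated
convergence. If $\psi=O(p^{-\delta})$ with $\delta>\mu$, then
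$j(\tau)=O(e^{\delta\tau})$, and the right hand side is $O(e^{-\mu T})$. Since
\[
w(\tau_0,T)=e^{A\tau_0}K(\tau_0)\bigl[e^{\lambda T}c_T(T+\tau_0)\bigr],
\]
we obtain (P3) and (P4), respectively.
\prfe

\section{Finite radius for the Wilson model} \label{sec:wilson}

We work with the homology variables, cf.\ \cite{HRU,HU},
\[
a=\frac mr,\qquad u=\frac{4\pi r^3g(y)}{m},\qquad v=\frac{m}{ry},\qquad
n(y)=\frac{yg'(y)}{g(y)} .
\]
A dot denotes the derivative with respect to $t=\ln r$. As long as $y>0$,
\be \label{uv}
\dot u=u(3-u-nv),\quad \dot v=v(u+v-1),\quad \dot y=-vy,\quad \dot a=a(u-1).
\ee
Since the density decreases outward, $0<u<3$. For a regular solution, Taylor
expansion at $r=0$ gives
\be \label{origin}
u=3-\tfrac35n(\gamma)v+o(v)=3-\tfrac35\frac{g'(\gamma)}{g(\gamma)}a+o(a).
\ee
If a solution of \eqref{yeq} has no zero, then it tends to $0$, because
otherwise $m\geq cr^3$ for large $r$. In this case
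\be \label{vless1}
y(r)=\int_r^\infty\frac{m(s)}{s^2}ds>\frac{m(r)}{r},\quad\mbox{that is,}\quad
v<1 .
\ee

\begin{proposition} \label{prop:finite}
Assume one of the following conditions:
\begin{itemize}
\item[(i)] $\liminf_{y\to0+}g(y)/y^3>0$;
\item[(ii)] $g'\geq g$ on $[5,\infty[$, and for $0<y\leq5$,
\[
n(y)\leq\bar n(y):=3.5+0.225\,y+0.03\,y^2+0.003\,y^3 .
\]
\end{itemize}
Then $R(\gamma)<\infty$ for all $\gamma>0$. If \eqref{H} holds with $q<1/6$,
then also $R_c<\infty$.
\end{proposition}

All decimals in this paper are exact. Case (i) is known, cf.\ \cite{HRU,RR13}:
if there were no zero, \eqref{vless1} would give $m'\geq cm^3/r$ for large $r$,
and $m$ would blow up at a finite radius. For case (ii) we use one barrier in
the region $y\geq5$ and another in the region $y<5$.

\begin{lemma} \label{lem:inner}
Let $g'\geq g$ on $[5,\infty[$ and $\gamma>5$. Then $a<a_0:=101/40$ as long as
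$y\geq5$.
\end{lemma}
\noindent{\bf Proof.}
Define a nonincreasing function $\bar a\in C^1([0,3])$ by $\bar a(u)=a_0$ for
$u\leq1$ and
\[
\bar a(1+\theta+\theta^2)=a_0(1-\theta^2),\qquad 0\leq\theta\leq1 .
\]
We have $\bar a(3)=0$ and $-\bar a'(3)=2a_0/3>5/3$. So by \eqref{origin},
$\zeta:=a-\bar a(u)$ is negative for small $r$. For $y\geq5$ we have
$nv\geq a$, and therefore
\[
\dot\zeta\leq a(u-1)-\bar a'u(3-u-a)=(u-1+u\bar a')\,\zeta+\mathcal D(u),
\]
where $\mathcal D(u)=\bar a(u-1)-\bar a'u(3-u-\bar a)$. Clearly
$\mathcal D\leq0$ for $u\leq1$. For $u=1+\theta+\theta^2$,
\begin{align*}
\mathcal D&=\frac{a_0\theta(1-\theta)}{1+2\theta}
\Bigl[(1+\theta)^2(1+2\theta)-(1+\theta+\theta^2)(1.05+3.05\,\theta)\Bigr]\\
&=-\frac{a_0\theta(1-\theta)}{80(1+2\theta)}
\Bigl[(2\theta-1)^2(21\theta+3)+1-\theta\Bigr]\leq0 .
\end{align*}
Hence $\zeta$ remains negative.
\prfe

\noindent{\bf Proof of Proposition~\ref{prop:finite}, case (ii).}
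Suppose that $y=y(\cdot,\gamma)$ or $y=y_*$ has no zero. For $0<y<5$ put
$s=y/5$ and
\[
J=uv-2v+B(s)v^2+\Lambda(s),
\]
where
\[
B(s)=1.6+0.3\,s-\frac{s}{2(1-s)},\qquad
\Lambda(s)=0.37-0.05\,s+\frac{0.128\,s}{1-s}.
\]

{\em Step 1: $J$ is initially positive.}
If $\gamma<5$, then $J\to\Lambda(\gamma/5)>0$ as $r\to0$. In all other cases
the solution passes through or starts at $y=5$. There $v\leq a_0/5=0.505$, by
Lemma~\ref{lem:inner} and, for $y_*$, by passing to the limit
$\gamma\to\infty$. As $s\to1$, the quantity $(1-s)J$ therefore tends to
$0.128-v^2/2>0$.

\smallskip
{\em Step 2: $J$ remains positive.}
By \eqref{uv},
\[
\dot J=v\bigl[(2B+1-n)\,uv+2(Bv-1)(v-1)-sB'v^2-s\Lambda'\bigr].
\]
We use $n\leq\bar n$ and substitute $uv=J+2v-Bv^2-\Lambda$. This gives
\be \label{Jdot}
\dot J\geq v(2B+1-\bar n)J+\frac{v}{1-s}\bigl(P_2v^2-2P_1v+P_0\bigr)
\ee
with
\be \label{Pdef}
\begin{aligned}
P_2&=(1-s)\bigl[B(\bar n+1-2B)-sB'\bigr],\qquad P_1=(1-s)(\bar n-B),\\
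P_0&=(1-s)\bigl[2+\Lambda(\bar n-1-2B)-s\Lambda'\bigr].
\end{aligned}
\ee
The poles cancel, so that these are polynomials in $s$.
Appendix~\ref{app:poly} shows that $P_2>0$ and $P_0P_2>P_1^2$ on $[0,1]$. So
the last term in \eqref{Jdot} is positive, and $J>0$ for all larger $r$.

\smallskip
{\em Step 3: The contradiction.}
As $t\to\infty$ we have $s\to0$, and $v<1$ by \eqref{vless1}. Thus
\[
\dot v=J+v-(B-1)v^2-\Lambda\geq v-0.6\,v^2-0.37-o(1).
\]
On $[0.6,1]$ the concave function $v-0.6\,v^2-0.37$ is at least $0.014$. If
$v\geq0.6$ at some sufficiently late time, then $v$ reaches $1$, which is
impossible. So eventually $v<0.6$ and $n\leq3.6$. But then
\[
\frac{d}{dt}\ln(uv)=2-(n-1)v\geq0.44 ,
\]
which contradicts $uv<3$.
\prfe

\noindent{\bf Proof of Theorem~\ref{thm:family}\,(a).}
We verify condition (ii) for $3/2\leq\kappa\leq7/2$. By \eqref{gk} and
$\phi_\kappa'=\phi_\kappa+y^{\kappa-1}/\Gamma(\kappa)$ we have $g'>g$ and
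\[
n-y=\frac{y^\kappa}{\Gamma(\kappa)\phi_\kappa(y)}>0 .
\]
Differentiation gives
\[
yn'=y-(n-y)(n-\kappa)\leq y-(n-y)(n-7/2).
\]
On the other hand,
\begin{align*}
&\frac{10^6}{y}\bigl[y\bar n'-y+(\bar n-y)(\bar n-7/2)\bigr]\\
&\qquad=(12500-9375\,y+2000\,y^2)+y^2(1000-750\,y+180\,y^2)+9\,y^5 ,
\end{align*}
which is positive since both quadratics have negative discriminant. Near $y=0$
we have $n=\kappa+y/(\kappa+1)+O(y^2)<\bar n$, because $2/9<0.225$. At a first
point with $n=\bar n$ we would get $n'<\bar n'$, which is impossible. Hence
$n<\bar n$ on $]0,\infty[$.
\prfe

\section{The lowered isothermal models with $k>2$} \label{sec:exc}

Let $\phi=\phi_k$. For the singular solution, \eqref{Wstar} means that
\be \label{ab}
\left(\frac{m}{r},\ 4\pi r^2g(y_*)\right)\to(2,2)\quad\mbox{as}\ r\to0 .
\ee
We use Pohozaev's identity \cite{Poh} in the form
\be \label{poh}
\Pi:=r^3\bigl(\tfrac12y'^2+4\pi h(y)\bigr)+\tfrac12r^2yy',\qquad
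\Pi'=2\pi r^2\bigl(6h(y)-yg(y)\bigr).
\ee
Here $\Pi(0+)=0$ for the regular solutions and, by \eqref{ab}, for $y_*$.

\smallskip
\noindent{\bf Proof of Theorem~\ref{thm:family}\,(c).}
A termwise comparison gives $yg>(\kappa+1)h$ for $y>0$. For $\kappa\geq5$ it
follows that $\Pi$ is negative and decreasing as long as $y>0$. At a zero of
$y$ we would have $\Pi>0$. So neither $y(\cdot,\gamma)$ nor $y_*$ has a zero.
\prfe

For part (b) let $X=\{\kappa\in[7/2,5]\mid R_c=\infty\}$. We know that
$7/2\notin X$ and $5\in X$. We will classify the elements of $X$ by the decay
of $y_*$, and then count the intersections of $y_*$ with a slowly decaying
solution.

\subsection{Two solutions which depend analytically on $\kappa$}

The pair $(a,b)=(m/r,4\pi r^2g)$ satisfies
\[
-\frac{d}{dy}(a,b)=\left(\frac ba-1,\ b\Bigl(\frac2a-\frac{g'}{g}\Bigr)\right),
\qquad
\frac{g'}{g}=1+\frac{y^{\kappa-1}e^{-y}}{\int_0^y\eta^{\kappa-1}e^{-\eta}d\eta}.
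\]
For large $y$ the quotient $g'/g$ is holomorphic in $\kappa$ on a complex
neighborhood of $[7/2,5]$, and it tends to $1$ uniformly there. With $g'/g=1$,
the linearization at $(2,2)$ is the stable matrix $A$ for $q=0$. By \eqref{ab}
and variation of constants from $y=\infty$, the singular solution is the fixed
point of a contraction on a small ball of bounded continuous functions on some
interval $[y_1,\infty[$. This contraction depends holomorphically on $\kappa$.
Consequently $y_*$ and $y_*'$ are continuous in $(r,\kappa)$, and analytic
where $y_*>0$. Since a zero of $y_*$ is simple, $X$ is closed.

We rescale $r$ by a constant, analytic in $\kappa$, so that
$4\pi g=y^\kappa S(y,\kappa)$. Here $S$ is analytic, $S(0,\kappa)=1$, and
$S\geq1$ for $y\geq0$. Let $\omega=2/(\kappa-1)\in[1/2,4/5]$. The function
$z(t)=e^{\omega t}y(e^t)$ solves
\be \label{z}
\ddot z-(2\omega-1)\dot z+\mathcal F(t,z)=0,\qquad
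\mathcal F=z_+^\kappa S(e^{-\omega t}z,\kappa)-\omega(1-\omega)z .
\ee
Define $z_\infty>0$ by $z_\infty^{\kappa-1}=\omega(1-\omega)$. The limit
equation for $t\to\infty$, linearized at $z_\infty$, is
\be \label{zlin}
\ddot\zeta-(2\omega-1)\dot\zeta+2(1-\omega)\zeta=0 .
\ee
Its characteristic roots are non-real with real part $\omega-1/2\geq0$. For
complex $\kappa$ near $[7/2,5]$ their real parts exceed $-1/8$. So for large
$t_0$, variation of constants from $t=\infty$ defines a contraction on the set
of continuous functions with $|z-z_\infty|\leq e^{-t/4}$ on $[t_0,\infty[$. Its
fixed point is a solution $z_s\geq z_\infty/2$ of \eqref{z} which is analytic
in $\kappa$.

Let $z_*$ correspond to $y_*$, and put
\[
X_s=\{\kappa\in X\mid z_*=z_s\ \mbox{on}\ [t_0,\infty[\,\},\qquad
X_f=\{\kappa\in X\mid\kappa<5,\ z_*(\infty)=0\}.
\]
The set $X_s$ is closed. Near each of its points it is the common zero set of
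two analytic functions, namely the Cauchy data of $z_*-z_s$ at $t_0$. Its
accumulation points therefore form an open and closed subset of $[7/2,5]$ which
does not contain $7/2$. Hence {\em $X_s$ is finite}.

\subsection{Singular solutions of infinite radius}

\begin{lemma} \label{lem:fast}
\begin{itemize}
\item[(a)] $X\setminus\{5\}\subset X_s\cup X_f$.
\item[(b)] Let $\kappa_0\in X_f$ and $\eta>0$. There are $t_1$ and a
neighborhood $\mathcal U$ of $\kappa_0$ such that $z_*(t)<\eta$ for all
$t\geq t_1$ and $\kappa\in\mathcal U\cap X$.
\item[(c)] Each point of $X_f$ is either isolated in $X$ or an interior point
of $X_f$.
\end{itemize}
\end{lemma}
\noindent{\bf Proof.}
Let $\kappa\in X$ and $z=z_*$. We have $z^{\kappa-1}S=uv<3$ and
$\dot z=(\omega-v)z$ with $0<v<1$. So $z$, $\dot z$, and $\ddot z$ are bounded
on $[t_0,\infty[$, uniformly in $\kappa\in X$. The energy
\[
H=\tfrac12\dot z^2+\mathcal V(z),\qquad
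\mathcal V(z)=\frac{z^{\kappa+1}}{\kappa+1}-\frac{\omega(1-\omega)}{2}z^2,
\]
satisfies $\dot H=(2\omega-1)\dot z^2+O(e^{-\omega t})$, again uniformly.

(a) If $\kappa<5$, then $H$ converges and $\dot z\in L^2$. Hence $\dot z\to0$,
and $z$ converges to a critical point of $\mathcal V$, that is, to $0$ or
$z_\infty$. In the second case $z-z_s$ tends to zero together with its
derivative, and it solves a linear equation whose coefficients converge to
those of \eqref{zlin}. As both roots have positive real part, $z=z_s$.

(b) By (a), $H(\infty)\leq0$ for $\kappa\in X\setminus\{5\}$. Thus for
$t\geq t_1$,
\[
|H(t)|+(2\omega-1)\int_{t_1}^\infty\dot z^2\leq2|H(t_1)|+Ce^{-\omega t_1}.
\]
If we take $t_1$ large and then $\mathcal U$ small, the right hand side and
$z(t_1)$ are as small as we wish. Since $\ddot z$ is bounded, $\dot z$ and
hence $\mathcal V(z)$ are uniformly small on $[t_1,\infty[$. As $0$ is an
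isolated zero of $\mathcal V$, $z$ stays small.

(c) Let $\kappa_0\in X_f$ and let $\eta\in\,]0,1/4[$ be small. By (a) and (b)
we may assume that $\mathcal U\cap X\subset X_f$, and that $uv<\eta$ and
$y<\eta$ for $t\geq t_1$ and $\kappa\in\mathcal U\cap X$. For such $\kappa$ we
have $uv\to0$ and $\dot v=uv-v(1-v)$, so $v\to0$ or $v\to1$. The first
alternative would give $\dot z>0$ for large $t$, so $v\to1$. Since $\dot v<0$
at $v=1-2\eta$, it follows that $v>1-2\eta$ for all $t\geq t_1$.

Thus $(u,v,y)$ stays in an arbitrarily small neighborhood of $(0,1,0)$. This
point is a hyperbolic equilibrium of the analytic system \eqref{uv}, with
eigenvalues $3-\kappa$, $1$, and $-1$. So the orbit lies on the local stable
manifold, which is an analytic surface depending analytically on $\kappa$.
Conversely, on this manifold a positive $y$ stays positive. Near $\kappa_0$ the
set $X$ is therefore the zero set of an analytic function, and (c) follows.
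\prfe

\begin{lemma} \label{lem:count}
Let $\mathcal I\subset\,]7/2,5[$ be an open interval with an endpoint
$\kappa_0\in X_s\cup\{5\}$. Then $\mathcal I$ is neither disjoint from $X$ nor
contained in $X_f$.
\end{lemma}
\noindent{\bf Proof.}
Suppose that one of the two alternatives holds. The difference $\zeta=z_*-z_s$
solves
\[
\ddot\zeta-(2\omega-1)\dot\zeta+c(t,\kappa)\zeta=0,\qquad
c=\int_0^1\partial_z\mathcal F(t,z_s+\theta\zeta)\,d\theta,
\]
with a continuous coefficient $c$. For $\kappa\in\mathcal I$ it does not vanish
identically, so its zeros are simple. Let $N(\kappa)$ be their number in
$]t_0,\infty[$.

For large $t$ we have $\zeta<0$, locally uniformly in $\kappa\in\mathcal I$. In
the first alternative this holds because $z_*$ becomes negative, and in the
second by Lemma~\ref{lem:fast}\,(b). The function $\zeta(t_0,\cdot)$ is
analytic near $\kappa_0$. After shrinking $\mathcal I$ towards $\kappa_0$, it
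either has no zero in $\mathcal I$ or vanishes identically there. So no zeros
enter or leave at either end, and $N$ is finite and constant on $\mathcal I$.

On the other hand,
\be \label{osc}
\liminf_{t\to\infty}c(t,\kappa_0)>(\omega-1/2)^2 .
\ee
Indeed, if $\kappa_0\in X_s$, then
$c\to2(1-\omega)\geq2/5>(\omega-1/2)^2$. If $\kappa_0=5$, then $\omega=1/2$,
and the function in \eqref{poh} equals
$\Pi=\dot z_*^2/2-z_*^2/8+4\pi r^3h$. It is negative and decreasing, so $z_*$
is bounded away from zero for $t\geq t_0$. Since $z_*$ is bounded as well,
\[
c=z_*(z_*+z_\infty)(z_*^2+z_\infty^2)+o(1),
\]
and \eqref{osc} holds in this case too. As $\kappa\to\kappa_0$ we have
$c(\cdot,\kappa)\to c(\cdot,\kappa_0)$ locally uniformly. Sturm's comparison
theorem, applied to $e^{-(\omega-1/2)t}\zeta$ on arbitrarily long intervals,
now gives $N(\kappa)\to\infty$. This is a contradiction.
\prfe

\noindent{\bf Proof of Theorem~\ref{thm:family}\,(b).}
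By part (a), $\mathcal N=\{\kappa-3/2\mid\kappa\in X\setminus\{5\}\}$. By
Lemma~\ref{lem:count}, $X$ meets every interval $]\kappa_1,5[$, so it
accumulates at $5$.

Suppose that $X_f$ has interior points, and let $]\kappa_1,\kappa_2[$ be a
component of its interior. Then $\kappa_1\in X$, since $X$ is closed. This
point is neither isolated in $X$ nor interior to $X_f$. So $\kappa_1\in X_s$ by
Lemma~\ref{lem:fast}, which contradicts Lemma~\ref{lem:count}.

Hence all points of $X_f$ are isolated in $X$. The accumulation points of $X$
lie in the finite set $X_s\cup\{5\}$, and $X$ is countable.
\prfe

\appendix

\section{Proof of the polynomial inequality} \label{app:poly}

In terms of $s=y/5$ we have $\bar n=3.5+1.125\,s+0.75\,s^2+0.375\,s^3$, and
\eqref{Pdef} becomes
\begin{align*}
P_2&=2.08+0.3\,s+0.465\,s^2-0.9075\,s^3-0.9\,s^4-0.1125\,s^5,\\
P_1&=1.9-0.575\,s-0.075\,s^2-0.375\,s^3-0.375\,s^4,\\
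P_0&=1.741-1.30935\,s-0.0108\,s^2-0.054\,s^3-0.072\,s^4+0.01875\,s^5 .
\end{align*}
Let $0\leq s\leq1$. Then $P_2\geq2.08-1.92>0$. Multiplying out gives
\begin{align*}
P_0P_2-P_1^2={}&0.01128-0.016148\,s+0.348671\,s^2-0.96561525\,s^3\\
&+0.438478125\,s^4+0.4971435\,s^5-0.018703125\,s^6-0.15737625\,s^7\\
&-0.086765625\,s^8-0.008775\,s^9-0.002109375\,s^{10}.
\end{align*}
We round each coefficient down to four decimals and regroup:
\begin{align*}
10^4(P_0P_2-P_1^2)\geq{}&10\,s^2(3s-2)^2\,(88+16s-40s^2-32s^3-11s^4)\\
&+s^5(11+12s-14s^2)+s^8(122-88s-22s^2)\\
&+112-162s-34s^2+263s^3-16s^4 .
\end{align*}
The first two lines on the right are nonnegative. In the third we use
$s^4\leq s^3$ and $s^3\geq s^2-s/4$. It is then at least
\[
112-224s+213s^2=112(1-s)^2+101s^2>0 .
\]

\section{Comparison with the polytropes} \label{app:comp}

Let $0\leq k<7/2$. By scaling, the steady states with the polytropic ansatz
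$\eta_+^k/\Gamma(k+1)$ all satisfy $M^{\kappa-1}R^{3-\kappa}=C_k$ with one
constant $C_k>0$. For $k=0,1,2$ the following inequality was observed
numerically in \cite[App.~B]{RR17}.

\begin{proposition}
Let $\phi=\phi_k$ with $0\leq k<7/2$. If $R(\gamma)<\infty$, then
$M(\gamma)^{\kappa-1}R(\gamma)^{3-\kappa}<C_k$.
\end{proposition}
\noindent{\bf Proof.}
For the polytrope, $n=\kappa$, and \eqref{poh} gives $\Pi>0$. This means that
$u>(\kappa+1)(1-v)/2$, and hence $u+v>1$. So $v$ increases from $0$ to
$\infty$, and the polytropic orbit is a graph $u=\bar u(v)$.

For $\phi_k$ we have $n>\kappa$. By \eqref{origin}, $x:=\ln(u/\bar u(v))$ is
negative for small $r$, and by \eqref{uv},
\[
\dot x=-(n-\kappa)v+(\bar u-u)\,\frac{2-(\kappa-1)v}{\bar u+v-1}.
\]
Thus $x$ stays negative, and it decreases whenever $v>2/(\kappa-1)$. As
$r\to R$ we have $v\to\infty$, so $\limsup x<0$. Finally,
\[
uv^\kappa=4\pi\,\frac{g(y)}{y^\kappa}\,m^{\kappa-1}r^{3-\kappa},
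\]
and $g(y)/y^\kappa$ has the same limit at $y=0$ for both models. Therefore
$e^x\to M^{\kappa-1}R^{3-\kappa}/C_k$, and this limit is less than $1$.
\prfe

\end{document}
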